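\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\all}{\mathrm{all}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\first}{\mathrm{first}}
\newcommand{\p}[1]{\left(#1\right)}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Analytic truncation on the bidisc]{Analytic truncation for operator-valued Hardy spaces on the bidisc}
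\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For $1<p<\infty$ and any semifinite von Neumann algebra $\cM$, we show that the couple $\p{H^p,H^\infty}$ of $\cM$-valued Hardy spaces on the bidisc is $K$-closed in $\p{L^p,L^\infty}$, with a loss of only a factor $1+\delta$ in the $L^\infty$ norm. The same holds for the intersection of the Hardy spaces given by any two total orders on a group.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $\T$ is the unit circle and $\cM$ is a von Neumann algebra with a normal semifinite faithful trace. We write $L^p\p{\T^n,\cM}$ for the noncommutative $L^p$ space of $L^\infty\p{\T^n}\bar\otimes\cM$. If $\cM=B\p{\ell^2}$ and $p<\infty$, this is the space of $L^p$ functions with values in the Schatten class $S_p$. Three of its subspaces will play a role:
\begin{align}
H^p_{\all}&=\{f:\widehat f(k)=0\text{ if some entry of }k\text{ is negative}\},\\
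H^p_{\last}&=\{f:\widehat f(k)=0\text{ if the last nonzero entry of }k\text{ is negative}\},\\
H^p_{\first}&=\{f:\widehat f(k)=0\text{ if the first nonzero entry of }k\text{ is negative}\}.
\end{align}
A subcouple $\p{Y_0,Y_1}$ of $\p{X_0,X_1}$ is $K$-closed if every decomposition $y=x_0+x_1$ of an element $y\in Y_0+Y_1$, with $x_i\in X_i$, can be replaced by $y=y_0+y_1$, with $y_i\in Y_i$ and $\|y_i\|\lesssim\|x_i\|$. At the endpoint $L^\infty$, two classical results of this kind are available.

\begin{thm}[Jones \cite{jones}; Pisier \cite{pisier}; Pisier, Xu \cite{PX}]\label{onevar}
If the trace of $\cM$ is finite and $1\leq p<\infty$, then $\p{H^p_{\all}\p{\T,\cM},H^\infty_{\all}\p{\T,\cM}}$ is $K$-closed in $\p{L^p\p{\T,\cM},L^\infty\p{\T,\cM}}$, with a constant independent of $\cM$.
\end{thm}

\begin{thm}[Kislyakov, Xu \cite{KX}]\label{scalar}
For $1\leq p<\infty$, the couple of scalar spaces $\p{H^p_{\all}\p{\T^2},H^\infty_{\all}\p{\T^2}}$ is $K$-closed in $\p{L^p\p{\T^2},L^\infty\p{\T^2}}$.
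\end{thm}

To our knowledge, it has remained open whether these theorems have a common generalization, even for matrix-valued functions with a constant independent of the size. Pisier's proof of the first one rests on factorization of analytic functions, which is not available in two variables. The proof of the second one uses the Calder\'on--Zygmund method of Bourgain \cite{bourgain} in one variable and scalar outer functions in the other. Its weighted \cite{borovitskiy} and abstract \cite{KZ} extensions are commutative. Moyart \cite{moyart} has recently carried Bourgain's method over to operator-valued functions, but the Riesz projection of the bidisc is not a Calder\'on--Zygmund operator. We answer the question for all $p>1$.

\begin{thm}\label{main}
Let $1<p<\infty$ and $0<\delta\leq1$. Suppose that $g\in L^\infty\p{\T^2,\cM}$, $u\in L^p\p{\T^2,\cM}$ and the Fourier coefficients of $f=g+u$ vanish outside $\Z_+^2$. Then $f=G+U$, where $G\in H^\infty_{\all}\p{\T^2,\cM}$, $U\in H^p_{\all}\p{\T^2,\cM}$ and
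\beq\label{eq:main}\|G\|_\infty\leq(1+\delta)\|g\|_\infty,\qquad\|U\|_p\leq C_p\delta^{-5}\|u\|_p.\eeq
The constant $C_p$ depends only on $p$.
\end{thm}

The factor $1+\delta$ appears to be new for scalar functions as well, and it cannot be replaced by $1$. A sharpening in the same spirit, for truncation of gradients, is due to M\"uller \cite{muller}. We do not settle the operator-valued case $p=1$, nor the case of three or more variables.

Our formulation in terms of total orders follows Rzeszut \cite{rzeszut}. To split a function from $H^1_{\all}$ into analytic summands, he works in the larger space $H^1_{\last}$. That space comes from a total order on the dual group, so it has a Hilbert transform and one-variable arguments apply to it. He gets back to $H^1_{\all}$ by means of a projection and iterates with the help of an unconditional basis. We keep the passage to a total order, but we return in a different way. On $\T^2$ we have $H^p_{\all}=H^p_{\last}\cap H^p_{\first}$. We truncate a positive function once in each of the two larger spaces, and the resolvent identity shows that the two truncations are nearly adjoint to each other. The truncation itself, $h\mapsto\lambda h(\lambda+h)^{-1}$, comes from the classical proof of Kolmogorov's weak type inequality, which was adapted to operators by Randrianantoanina \cite{randri}.

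Section 2 contains this comparison of two orders. In Section 3 we dualize it and obtain Theorem \ref{main} by means of the Cayley transform. Section 4 is devoted to interpolation consequences, further examples and the dependence on $\delta$.

\section{Truncation with respect to two total orders}
Let $\cN$ be a von Neumann algebra with a finite normal faithful trace $\tau$, not necessarily normalized. We write $L^p=L^p\p{\cN,\tau}$ and refer to \cite{PX} for H\"older's inequality, duality and interpolation of these spaces. For $x\in L^p$ we put $\re x=\p{x+x^*}/2$ and $\im x=\p{x-x^*}/(2i)$. From now on $1<p<\infty$, $1/p+1/q=1$, and the constants implicit in $\lesssim$ depend only on $p$.

We assume that $\cN$ is \emph{graded} by a discrete group $\Gamma$ with unit $e$. This means that there are weak$^*$ closed subspaces $\cN_\gamma$, $\gamma\in\Gamma$, whose linear span $\cP$ is weak$^*$ dense and which satisfy
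\beq 1\in\cN_e,\quad\cN_\gamma\cN_{\gamma'}\subseteq\cN_{\gamma\gamma'},\quad\cN_\gamma^*=\cN_{\gamma^{-1}},\quad\tau|_{\cN_\gamma}=0\text{ for }\gamma\neq e.\eeq
The subspaces $\cN_\gamma$ are mutually orthogonal in $L^2$. Elements of $\cP$ will be called polynomials. They are dense in $L^s$ for $1\leq s<\infty$. Positive polynomials are dense in the positive cone of $L^s$, since $m\geq0$ is the limit of $x^*x$ as $x\in\cP$ tends to $m^{1/2}$ in $L^{2s}$. The trace preserving conditional expectation onto $\cN_e$ is denoted by $\E$.

We fix two left-invariant total orders on $\Gamma$, that is, two subsemigroups $\Gamma_1,\Gamma_2$ such that
\beq\Gamma_j\cup\Gamma_j^{-1}=\Gamma,\qquad\Gamma_j\cap\Gamma_j^{-1}=\{e\}.\eeq
Let $P_j$ be the projection on $\cP$ which keeps the components indexed by $\Gamma_j$, and let $P=P_1P_2=P_2P_1$. The next fact is known (see \cite{randri,PX}), and we recall M.~Riesz's argument for completeness.

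\begin{prop}\label{riesz}
The projections $P_j$ are bounded on $L^p$, with norms $\lesssim1$.
\end{prop}
\begin{proof}
Let $x=x^*\in\cP$ and $\E x=0$. Then $2P_jx=x+iy$ with $y=y^*$. Since $\Gamma_j\setminus\{e\}$ is a semigroup, $\tau\p{(x+iy)^{2k}}=0$ for $k\geq1$. Expanding this power and using H\"older's inequality, we get $2\|y\|_{2k}^{2k}\leq\p{\|x\|_{2k}+\|y\|_{2k}}^{2k}$. This settles the case $p=2k$. The other exponents follow by interpolation and duality.
\end{proof}

Let $H^p_j$ and $H^p=H^p_1\cap H^p_2$ be the ranges of $P_j$ and $P$ in $L^p$. They are the closures of $P_j\cP$ and $P\cP$. We put $H^\infty_j=\cN\cap H^p_j$ and $H^\infty=H^\infty_1\cap H^\infty_2$; these spaces do not depend on $p$. For $x\in H^p_j$ and $y\in H^q_j$ we have
\begin{align}
\label{eq:mult}\E(xy)&=\E x\,\E y,\\
\label{eq:herglotz}x&=2P_j\p{\re x}-\E\p{\re x}+i\,\E\p{\im x},
\end{align}
as one checks on polynomials. Conversely, if $m=m^*$, then $2P_jm-\E m$ has real part $m$.

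The basic example is $\cN=L^\infty\p{\T^2}\bar\otimes\cM$, where $\cM$ has a finite trace, with $\Gamma=\Z^2$, $\cN_k=z^k\otimes\cM$ and the two lexicographic orders. There the spaces $H^p_1$, $H^p_2$, $H^p$ are $H^p_{\first}$, $H^p_{\last}$, $H^p_{\all}$.

\begin{lem}\label{resolvent}
Let $F\in H^p_j$ and $\re F\geq0$. There is a unique $R\in\cN$ such that $R(1+F)=(1+F)R=1$. It belongs to $H^\infty_j$ and satisfies $\|1-2R\|_\infty\leq1$. In particular, $R$ and $1-R$ are contractions. Moreover, if $g\in\cN$ and $\re g\geq0$, then
\beq\label{eq:lip}\left\|R-(1+g)^{-1}\right\|_p\leq\|F-g\|_p.\eeq
\end{lem}
\begin{proof}
Uniqueness follows from $R'=R'(1+F)R=R$. Suppose first that $F$ is a polynomial. Since $\|\exp(-tF)\|_\infty\leq1$ for $t\geq0$, the integral
\beq R=\int_0^\infty\exp(-t)\exp(-tF)\,\mathrm{d}t\eeq
converges in norm. It gives the inverse of $1+F$ and lies in the norm closure of the algebra $P_j\cP$, hence in $H^\infty_j$. The inequality $\|(F-1)\xi\|\leq\|(F+1)\xi\|$, valid for all vectors $\xi$, shows that $1-2R=(F-1)(F+1)^{-1}$ is a contraction.

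In general, approximate $\re F$ by positive polynomials and $\E\p{\im F}$ by self-adjoint elements of $\cN_e$. By \eqref{eq:herglotz} and Proposition \ref{riesz}, this gives $F_k\in P_j\cP$ with $\re F_k\geq0$ and $F_k\to F$ in $L^p$. The corresponding inverses satisfy $R_k-R_l=R_k\p{F_l-F_k}R_l$, so they converge in $L^p$. The limit $R$ lies in $H^\infty_j$ and $\|1-2R\|_\infty\leq1$. Being uniformly bounded, the $R_k$ also converge in $L^q$. We can therefore pass to the limit in $L^1$ in the equalities $R_k\p{1+F_k}=\p{1+F_k}R_k=1$.

Finally, \eqref{eq:lip} follows from $R-(1+g)^{-1}=R(g-F)(1+g)^{-1}$.
\end{proof}

We will write $R=(1+F)^{-1}$. By uniqueness, $R\in H^\infty$ whenever $F\in H^p$. The next lemma describes the truncation with respect to one order.

\begin{lem}\label{oneorder}
Let $m\geq0$ be a polynomial and $\lambda>0$. Put $m_0=\E m$ and
\beq h_j=2P_jm-m_0,\qquad\Phi_j=\lambda\p{\lambda+h_j}^{-1},\qquad\Psi_j=1-\Phi_j.\eeq
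Then $\Phi_j$ and $\Psi_j$ are contractions in $H^\infty_j$, and
\beq 0\leq\re\Psi_j\leq1,\qquad\E\Psi_j=m_0\p{\lambda+m_0}^{-1}.\eeq
Moreover,
\beq\label{eq:psi}\left\|\re\Psi_j\right\|_q\leq\p{\tau(m)/\lambda}^{1/q},\qquad\left\|\Psi_j\right\|_p\lesssim\p{\tau(m)/\lambda}^{1/p}.\eeq
\end{lem}
\begin{proof}
We have $\re h_j=m\geq0$, so Lemma \ref{resolvent} applies to $h_j/\lambda$. Thus $\Psi_j$ and $1-\Psi_j$ are contractions in $H^\infty_j$, which also gives $0\leq\re\Psi_j\leq1$. The formula for $\E\Psi_j$ follows from \eqref{eq:mult} applied to $\Phi_j\p{\lambda+h_j}=\lambda$. Consequently, for every $s\geq1$,
\beq\left\|\re\Psi_j\right\|_s^s\leq\tau\p{\re\Psi_j}=\tau\p{m_0\p{\lambda+m_0}^{-1}}\leq\tau(m)/\lambda.\eeq
Since $\E\Psi_j$ is self-adjoint, \eqref{eq:herglotz} and Proposition \ref{riesz} give $\|\Psi_j\|_p\lesssim\|\re\Psi_j\|_p$.
\end{proof}

We now use both orders at once. The following proposition says that a positive element, viewed as a functional on $H^p$, can be replaced by an almost positive one whose $L^q$ norm is comparable to the norm of that functional.

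\begin{prop}\label{sweep}
Let $m\geq0$ be a polynomial and $0<\eta\leq1$. There exist $a,b\in\cN$ such that $\tau(mf)=\tau\p{(a+b)f}$ for all $f\in H^p$ and
\beq a\geq0,\quad\tau(a)=\tau(m),\quad\|b\|_1\leq\eta\,\tau(m),\quad\|a+b\|_q\lesssim\eta^{-1}\|Pm\|_q.\eeq
\end{prop}
\begin{proof}
We may assume that $m\neq0$. We keep the notation of Lemma \ref{oneorder}, with $\lambda$ to be chosen at the end. Since $m_0=\E Pm$, we have $0<\|m_0\|_q\leq\|Pm\|_q$.

The two orders are linked by the identity
\beq\label{eq:link}D:=h_1-h_2^*=2\p{Pm-(Pm)^*}.\eeq
To verify it, write $m=\sum_\gamma m_\gamma$ with $m_\gamma\in\cN_\gamma$, so that $m_\gamma^*=m_{\gamma^{-1}}$. On both sides, $m_\gamma$ appears with the coefficient $2$ if $\gamma\in\p{\Gamma_1\cap\Gamma_2}\setminus\{e\}$, with the coefficient $-2$ if $\gamma\notin\Gamma_1\cup\Gamma_2$, and with the coefficient $0$ otherwise. In particular, $\|D\|_q\leq4\|Pm\|_q$.

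Consider the parts removed by the two truncations,
\beq r_j=h_j-\lambda\Psi_j\in H^\infty_j.\eeq
They have the same expectation $\beta=m_0^2\p{\lambda+m_0}^{-1}$, and $0\leq\beta\leq m_0$. By the resolvent identity,
\beq\lambda\p{\Psi_1-\Psi_2^*}=\lambda^2\p{\p{\lambda+h_2^*}^{-1}-\p{\lambda+h_1}^{-1}}=\Phi_1D\Phi_2^*.\eeq
Therefore
\beq\label{eq:sigma}\sigma:=r_1-r_2^*=D-\Phi_1D\Phi_2^*=\Psi_1D+\Phi_1D\Psi_2^*.\eeq
Put $s=\p{\tau(m)/\lambda}^{1/p}$. By \eqref{eq:sigma}, \eqref{eq:psi} and H\"older's inequality, there is a constant $c_p$ such that
\beq\label{eq:sigmanorm}\|\sigma\|_q\leq8\|Pm\|_q,\qquad\|\sigma\|_1\leq c_p\,s\,\|Pm\|_q.\eeq

We define
\beq a=\lambda\re\Psi_1+\beta,\qquad b=\sigma^*/2.\eeq
Then $a\geq0$ and $\E a=m_0$, so $\tau(a)=\tau(m)$. Since $m=\re h_1$ and $r_1^*=r_2+\sigma^*$,
\beq m-a=\frac{r_1+r_1^*}{2}-\beta=\frac{r_1-\beta}{2}+\frac{r_2-\beta}{2}+b.\eeq
If $f\in H^p=H^p_1\cap H^p_2$, then \eqref{eq:mult} gives $\tau\p{\p{r_j-\beta}f}=0$ for $j=1,2$. Hence $\tau(mf)=\tau\p{(a+b)f}$. Moreover, by \eqref{eq:psi},
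\beq\label{eq:anorm}\|a\|_q\leq\lambda\p{\tau(m)/\lambda}^{1/q}+\|m_0\|_q\leq\tau(m)/s+\|Pm\|_q.\eeq
We choose $\lambda$ so that $c_p\,s\,\|Pm\|_q=\eta\,\tau(m)$. The two remaining estimates then follow from \eqref{eq:sigmanorm} and \eqref{eq:anorm}.
\end{proof}

\section{Decomposition theorems}
We stay in the setting of Section 2 and write $\dist(g)=\inf\{\|g-f\|_p:f\in H^p\}$. We first treat the case in which the values have to be kept in a half-plane.

\begin{thm}\label{halfplane}
Let $0<\eta\leq1$ and let $g\in\cN$ satisfy $\re g\geq\eta\|g\|_\infty$. Then there exists $F\in H^p$ such that
\beq\re F\geq0,\qquad\|F-g\|_p\lesssim\eta^{-1}\dist(g).\eeq
\end{thm}
\begin{proof}
By reflexivity, there is $f\in H^p$ with $\|f-g\|_p=\dist(g)$. Let $m$ be a positive polynomial and let $a,b$ be given by Proposition \ref{sweep}. Then
\begin{align}
\tau\p{m\re f}&=\tau\p{a\re g}+\re\tau(bg)+\re\tau\p{(a+b)(f-g)}\\
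&\geq\eta\|g\|_\infty\tau(m)-\eta\|g\|_\infty\tau(m)-\|a+b\|_q\dist(g).
\end{align}
Thus there is a number $0\leq\rho\lesssim\eta^{-1}\dist(g)$, independent of $m$, for which
\beq\label{eq:dual}\tau\p{m\re f}+\rho\|Pm\|_q\geq0.\eeq
By density, \eqref{eq:dual} holds for all positive $m\in L^q$.

The set
\beq\mathcal{K}=\left\{\re\p{f+P\varphi}:\varphi\in L^p,\ \|\varphi\|_p\leq\rho\right\}\eeq
is convex and weakly compact in the self-adjoint part of $L^p$. Suppose that it contains no positive element. Then the Hahn--Banach theorem separates it strictly from the positive cone. The separating functional is nonnegative on that cone, so it is given by a positive $m\in L^q$, and
\beq0>\sup_{x\in\mathcal{K}}\tau(mx)=\tau\p{m\re f}+\sup_{\|\varphi\|_p\leq\rho}\re\tau\p{(Pm)^*\varphi}.\eeq
The last supremum equals $\rho\|Pm\|_q$, which contradicts \eqref{eq:dual}. Hence $F=f+P\varphi$ satisfies $\re F\geq0$ for some $\varphi$ with $\|\varphi\|_p\leq\rho$, and $\|F-g\|_p\lesssim\dist(g)+\rho$.
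\end{proof}

To pass from a half-plane to a ball, we apply this theorem twice. The first application shows that the Cayley transform of $g$ is still close to $H^p$, and the second one truncates it.

\begin{thm}\label{ball}
Let $g\in\cN$ and $0<\delta\leq1$. Then there exists $G\in H^\infty$ such that
\beq\|G\|_\infty\leq(1+\delta)\|g\|_\infty,\qquad\|G-g\|_p\lesssim\delta^{-5}\dist(g).\eeq
In particular, $\p{H^p,H^\infty}$ is $K$-closed in $\p{L^p,\cN}$, with a constant depending only on $p$.
\end{thm}
\begin{proof}
We may assume that $\|g\|_\infty=1$. Let $r=1/(1+\delta)$ and $t=1-r$, so that $\delta/2\leq t\leq1/2$. The element
\beq g_1=\frac2t(1-rg)-1\eeq
satisfies $\re g_1\geq1$, $\|g_1\|_\infty\leq4/t$ and $\dist\p{g_1}\leq2t^{-1}\dist(g)$. Theorem \ref{halfplane} with $\eta=t/4$ provides $F_1\in H^p$ with $\re F_1\geq0$ and $\|F_1-g_1\|_p\lesssim t^{-2}\dist(g)$. Put
\beq y=(1-rg)^{-1}=\frac2t\p{1+g_1}^{-1}.\eeq
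Since $\p{1+F_1}^{-1}\in H^\infty\subseteq H^p$, inequality \eqref{eq:lip} yields
\beq\label{eq:disty}\dist(y)\lesssim t^{-3}\dist(g).\eeq

Next, let $g_2=2y-1=(1+rg)(1-rg)^{-1}$. Then $\|g_2\|_\infty\leq2/t$ and
\beq\re g_2=y+y^*-1=y^*\p{1-r^2g^*g}y\geq\frac{1-r^2}{(1+r)^2}\geq\frac t2.\eeq
Theorem \ref{halfplane} with $\eta=t^2/4$, together with \eqref{eq:disty}, provides $F_2\in H^p$ with $\re F_2\geq0$ and $\|F_2-g_2\|_p\lesssim t^{-5}\dist(g)$. We have $g=r^{-1}\p{1-2\p{1+g_2}^{-1}}$, and we define
\beq G=r^{-1}\p{1-2\p{1+F_2}^{-1}}.\eeq
By Lemma \ref{resolvent}, $G\in H^\infty$, $\|G\|_\infty\leq r^{-1}=1+\delta$ and
\beq\|G-g\|_p\leq4\left\|F_2-g_2\right\|_p\lesssim\delta^{-5}\dist(g).\eeq
For the last assertion, let $f=g+u\in H^p$. Then $\dist(g)\leq\|u\|_p$, so $f=G+(f-G)$ is the required decomposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a net of projections $e_i\in\cM$ of finite trace increasing to $1$. The algebra $L^\infty\p{\T^2}\bar\otimes e_i\cM e_i$ falls under the basic example of Section 2. The function $e_ife_i$ belongs to its space $H^p$, so $\dist\p{e_ige_i}\leq\|u\|_p$. Theorem \ref{ball} gives $G_i\in H^\infty_{\all}\p{\T^2,\cM}$ such that
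\beq\left\|G_i\right\|_\infty\leq(1+\delta)\|g\|_\infty,\qquad\left\|G_i-e_ige_i\right\|_p\lesssim\delta^{-5}\|u\|_p.\eeq
Along a subnet, $G_i$ converges weak$^*$ to some $G\in H^\infty_{\all}$ and $G_i-e_ige_i$ converges weakly in $L^p$ to some $v$. The limits obey the same norm bounds. Since $e_ige_i\to g$ weak$^*$, testing against $L^1\cap L^\infty$ shows that $v=G-g$. Hence $U=f-G=u-v$ lies in $L^p$ and satisfies \eqref{eq:main}. Its Fourier coefficients vanish outside $\Z_+^2$, so $U\in H^p_{\all}$.
\end{proof}

\section{Interpolation of $H^p_{\all}\p{\T^2,\cM}$ and related spaces}
We begin with the operator-valued version of Jones' interpolation formula on the bidisc.

\begin{cor}
Let $1<p<\infty$, $0<\theta<1$ and $1/s=(1-\theta)/p$. Then
\beq\p{H^p_{\all}\p{\T^2,\cM},H^\infty_{\all}\p{\T^2,\cM}}_{\theta,s}=H^s_{\all}\p{\T^2,\cM},\eeq
with constants of equivalence depending only on $p$ and $\theta$.
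\end{cor}
\begin{proof}
By Theorem \ref{main}, every $f\in L^p+L^\infty$ with spectrum in $\Z_+^2$ belongs to $H^p_{\all}+H^\infty_{\all}$, and its $K$-functionals in the two couples are equivalent. It remains to use $\p{L^p,L^\infty}_{\theta,s}=L^s$.
\end{proof}

Other gradings lead to other applications of Theorem \ref{ball}. The following one is an analogue, for two orders, of Pisier's theorem on triangular matrices \cite{pisier}.

\begin{cor}
Let $\leq_1$ and $\leq_2$ be total orders on a finite set $I$. Let $\mathcal{T}$ be the algebra of $I\times I$ matrices supported on $\{(k,l):k\leq_1l,\ k\leq_2l\}$. If $1<p<\infty$, $0<\delta\leq1$, $f\in\mathcal{T}$ and $g$ is any $I\times I$ matrix, then there is $G\in\mathcal{T}$ such that
\beq\|G\|_{S_\infty}\leq(1+\delta)\|g\|_{S_\infty},\qquad\|f-G\|_{S_p}\lesssim\delta^{-5}\|f-g\|_{S_p}.\eeq
\end{cor}
\begin{proof}
Let $\pi(k)\in\Z^2$ be the pair of positions of $k$ in the two orders. Give the matrix unit $e_{kl}$ the degree $\pi(l)-\pi(k)$ and equip $\Z^2$ with its two lexicographic orders. Then $H^\infty=\mathcal{T}$ and Theorem \ref{ball} applies.
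\end{proof}

This includes the tensor product of two triangular algebras, which corresponds to the two lexicographic orders on $I=\{1,\ldots,d\}^2$. Theorem \ref{ball} also applies as it stands to the analytic elements of a quantum $2$-torus, and to $\p{H^p_{\last}\cap H^p_{\first}}\p{\T^\N}$.

Finally, we check that some negative power of $\delta$ is needed in \eqref{eq:main}, even for scalar functions. We do not know the best exponent.

\begin{prop}
If \eqref{eq:main} holds for all scalar functions with $C(\delta)$ in place of $C_p\delta^{-5}$, then $C(\delta)\gtrsim\delta^{-1/(2p)}$.
\end{prop}
\begin{proof}
Take $f=(1+2\delta)\p{z_1+z_2}/2$ and $g=f/\max\p{1,|f|}$. The function $u=f-g$ is bounded by $2\delta$ and supported on a set of measure $\lesssim\delta^{1/2}$, so $\|u\|_p\lesssim\delta^{1+1/(2p)}$. Let $G\in H^\infty_{\all}\p{\T^2}$ satisfy $\|G\|_\infty\leq1+\delta$. Its homogeneous part of degree one is the mean of $\bar\zeta G\p{\zeta z_1,\zeta z_2}$ over $\zeta\in\T$, whence
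\beq|\widehat G(1,0)|+|\widehat G(0,1)|\leq1+\delta.\eeq
The corresponding sum for $f$ is $1+2\delta$. Thus some Fourier coefficient of $f-G$ has modulus at least $\delta/2$, and $\|f-G\|_p\geq\delta/2$.
\end{proof}

\end{document}
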